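\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hL}{\hat{L}}
\newcommand{\hn}{\hat{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The Dirichlet problem in calibrated geometry]{Optimal regularity for the Dirichlet problem in calibrated and Lagrangian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Harvey--Lawson solution of the homogeneous Dirichlet problem is $C^{1,1}$ up to the boundary in special Lagrangian, associative, coassociative, Cayley and Lagrangian geometry. The domain is strictly convex in the sense of the geometry, and nothing is assumed about curvature or torsion. We also solve the Dirichlet problem for the Lagrangian Monge--Amp\`ere equation smoothly on such domains in almost Hermitian manifolds. Both results rest on one inequality for the Grassmannian of distinguished planes. For quaternionic lines this inequality fails, and the solution need not be Lipschitz.
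\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $N$ with smooth nonempty boundary. Suppose that its orthonormal frame bundle is reduced to a closed subgroup $K\subset O(N)$ acting irreducibly on $\R^{N}$. This $K$-structure may have torsion. Let $\G$ be a $K$-orbit in the Grassmannian of unoriented $p$-planes in $\R^{N}$, where $0<p<N$. It determines a family of $p$-planes in each tangent space of $M$. For a symmetric bilinear form $A$, let $\tr_{W}A$ be the trace of $A$ on the plane $W$, and put
\begin{equation*}
\Lambda(A)=\min_{W\in\G}\tr_{W}A,\qquad \cP=\{A~|~\Lambda(A)>0\}.
\end{equation*}
Fix a torsion-free connection $\nabla$, a smooth symmetric $2$-tensor $\chi$, and smooth functions $\varphi$ and $f>0$. We study the homogeneous problem
\begin{equation}\label{homogeneous}
\left\{\begin{array}{ll}
\Lambda(\chi+\nabla^{2}u)=0 & \text{in the interior of $M$,}\\[1mm]
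u=\varphi & \text{on $\partial M$,}
\end{array}\right.
\end{equation}
and the Monge--Amp\`ere type problem
\begin{equation}\label{MA}
\left\{\begin{array}{ll}
F(\chi+\nabla^{2}u)=f & \text{on $M$,}\\[1mm]
\chi+\nabla^{2}u\in\cP & \text{on $M$,}\\[1mm]
u=\varphi & \text{on $\partial M$.}
\end{array}\right.
\end{equation}
The main case is that of the Levi-Civita connection with $\chi=0$. Two kinds of operators $F$ are allowed. The first is defined for every $\G$ by
\begin{equation}\label{Fk}
F_{k}(A)=\left(\int_{\G}(\tr_{W}A)^{-k}\,dW\right)^{-1/k},\qquad k\geq\tfrac{1}{2}\dim\G,\quad k>0,
\end{equation}
where $dW$ is the invariant probability measure. The second, for the Lagrangian planes in $\mathbb{C}^{n}$, is the Lagrangian Monge--Amp\`ere operator of Harvey--Lawson \cite{HL17}, normalized to have degree one:
\begin{equation}\label{FLag}
F_{\mathrm{Lag}}(A)=\prod_{\nu\in\{\pm1\}^{n}}\left(\tfrac{1}{2}\tr A+\nu_{1}\beta_{1}+\cdots+\nu_{n}\beta_{n}\right)^{1/2^{n}}.
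\end{equation}
Here $\pm\beta_{1},\dots,\pm\beta_{n}$ are the eigenvalues of $A^{\mathrm{sk}}=\frac{1}{2}(A+JAJ)$.

We call $M$ \emph{strictly $\G$-convex} if there is a smooth function $\rho$, positive in the interior, such that
\begin{equation}\label{convex}
\rho=0\text{ and }d\rho\neq0\text{ on }\partial M,\qquad \Lambda(-\nabla^{2}\rho)\geq1\text{ on }M.
\end{equation}

When $\G$ consists of the complex lines in $\mathbb{C}^{n}$, these are the Dirichlet problems for the complex Monge--Amp\`ere equation on a strictly pseudoconvex domain. Indeed, a Gaussian integral shows that $F_{n}^{n}$ is a multiple of the complex determinant. Smooth solutions of (\ref{MA}) are due to Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS}. For (\ref{homogeneous}), Bedford--Taylor \cite{BT} obtained interior $C^{1,1}$ regularity in the ball, and Krylov \cite{K89} obtained $C^{1,1}$ regularity up to the boundary in general. The case of real lines is treated in \cite{CNS}. Krylov's theory extends to Bellman equations with constant coefficients and enough symmetry \cite{K94,K95,ITW,Zhou}, and we claim no novelty for translation invariant structures on $\R^{N}$.

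When the operator is a symmetric function of the eigenvalues of a real or complex Hessian, second order estimates are also known on curved manifolds; see \cite{Guan,Szekelyhidi}, and \cite{CTW17,CM} for degenerate equations. For non-integrable almost complex structures, the Monge--Amp\`ere equation was solved by Pli\'s \cite{Plis} on strictly pseudoconvex domains and by Chu--Tosatti--Weinkove \cite{CTW} on closed manifolds. Chu \cite{Chu} treated the parabolic equation, and Chu--Huang--Zhang \cite{CHZ} treated more general symmetric operators.

When $\G$ is the Grassmannian of a calibration \cite{HL82}, the corresponding potential theory was developed by Harvey--Lawson \cite{HL09}. They constructed continuous viscosity solutions of the homogeneous problem on manifolds with $K$-structure \cite{HL11}, and of the Lagrangian Monge--Amp\`ere equation on symplectic manifolds with a compatible almost complex structure \cite{HL17}. This leaves the question of whether the regularity theorems of the complex case hold in these geometries. To our knowledge, no second derivative estimate was available for them on general curved manifolds.

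We answer this question under an algebraic condition on $\G$. View $T_{W}\G$ as a subspace of $\mathrm{Hom}(W,W^{\perp})$ with the Hilbert--Schmidt norm, and let $\Pi_{W}$ be the orthogonal projection onto it. Write $q\otimes\xi$ for the map $\tau\mapsto\langle q,\tau\rangle\xi$. The condition is
\begin{equation}\label{angle}
|\Pi_{W}(q\otimes\xi)|^{2}\geq\tfrac{1}{2}|q|^{2}|\xi|^{2}\quad\text{for all $W\in\G$, $q\in W$, $\xi\in W^{\perp}$.}
\end{equation}
It says that each rank one map makes an angle of at most $\pi/4$ with $T_{W}\G$.

\begin{theorem}\label{Main Theorem}
Suppose that $\G$ satisfies (\ref{angle}) and that $M$ is strictly $\G$-convex.
\begin{enumerate}[(1)]
\item For $F=F_{k}$, and for $F=F_{\mathrm{Lag}}$ in the Lagrangian case, problem (\ref{MA}) has a unique solution $u\in C^{\infty}(M)$. It satisfies $\|u\|_{C^{2}(M)}\leq C$, where $C$ depends only on the $K$-structure, $\G$, $\nabla$, $\rho$, $F$ and upper bounds for $\|\chi\|_{C^{2}}$, $\|\varphi\|_{C^{4}}$ and $\|f\|_{C^{2}}$. In particular, $C$ is independent of $\inf f$.
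\item Problem (\ref{homogeneous}) has a unique continuous viscosity solution, and this solution is $C^{1,1}$ up to the boundary.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Main Corollary}
The conclusions of Theorem \ref{Main Theorem} hold on every strictly $\G$-convex $M$, if $\G$ consists of
\begin{enumerate}[(a)]
\item the special Lagrangian planes of an $SU(n)$-structure, $n\geq2$;
\item the associative planes, or the coassociative planes, of a $G_{2}$-structure;
\item the Cayley planes of a $\mathrm{Spin}(7)$-structure;
\item the Lagrangian planes, or the complex planes of a fixed dimension, of an almost Hermitian structure.
\end{enumerate}
\end{corollary}

The class $C^{1,1}$ cannot be replaced by $C^{2}$ in Theorem \ref{Main Theorem}. Nor can (\ref{angle}) be dropped, even if $K$ is transitive on the unit sphere.

Our starting point is the second order estimate of \cite{CTW} and \cite[Section 5]{Chu}. There the errors caused by non-integrability are controlled by applying the maximum principle to the largest eigenvalue of the real Hessian, corrected by a gradient term. We use a quantity of the same kind. In those papers the resulting negative third order term is handled through the algebra of the complex Hessian, which we do not have. We work instead on $TM$, and let the planes move inside $\G$ while we differentiate the equation. Condition (\ref{angle}) provides a motion which cancels the bad term. This device is an analytic form of Krylov's quasiderivatives \cite{K89}. Our weight near the boundary is modelled on his barriers (see also \cite{Zhou}), and the plan of the double normal estimate is his, in the form given by Ivochkina--Trudinger--Wang \cite{ITW}.

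Section 2 verifies (\ref{angle}) in the cases above and proves an inequality for $F$. Section 3 lifts the linearized operator to $TM$, and Section 4 constructs a weight adapted to the lift. Sections 5 and 6 contain the a priori estimates. Theorem \ref{Main Theorem} is proved in Section 7, and Section 8 gives the two counterexamples.

\section{Preliminaries}
Let $\pi_{W}$ be the orthogonal projection onto $W$. Irreducibility gives $\int_{\G}\pi_{W}\,dW=\frac{p}{N}I$, so $\tr A>0$ for $A\in\cP$. The first lemma reduces Corollary \ref{Main Corollary} to Theorem \ref{Main Theorem}.

\begin{lemma}\label{examples}
All the Grassmannians in Corollary \ref{Main Corollary} satisfy (\ref{angle}).
\end{lemma}

\begin{proof}
Let $|q|=|\xi|=1$. For complex planes, $T_{W}\G$ consists of the complex linear maps. Hence $\Pi_{W}(q\otimes\xi)=\frac{1}{2}(q\otimes\xi+Jq\otimes J\xi)$, whose squared norm is $\frac{1}{2}$.

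For Lagrangian planes, $T_{W}\G$ consists of the maps $JY$ with $Y\in\mathrm{End}(W)$ symmetric. For special Lagrangian planes, $Y$ is also trace free. The values of $|\Pi_{W}(q\otimes\xi)|^{2}$ are, respectively,
\begin{equation*}
\tfrac{1}{2}+\tfrac{1}{2}\langle q,J\xi\rangle^{2}\quad\text{and}\quad\tfrac{1}{2}+\left(\tfrac{1}{2}-\tfrac{1}{n}\right)\langle q,J\xi\rangle^{2}.
\end{equation*}

For the remaining cases we use the following facts from \cite[Chapter IV]{HL82}. The associative planes form a $G_{2}$-orbit of dimension $8$, and their orthogonal complements are the coassociative planes. The stabilizer of an associative plane acts on $W\oplus W^{\perp}=\mathrm{Im}\,\mathbb{H}\oplus\mathbb{H}$ by $(x,y)\mapsto(h_{1}x\bar{h}_{1},h_{2}y\bar{h}_{1})$, where the $h_{i}$ are unit quaternions. The Cayley planes form a $\mathrm{Spin}(7)$-orbit of dimension $12$, and the stabilizer acts on $\mathbb{H}\oplus\mathbb{H}$ by $(x,y)\mapsto(h_{3}x\bar{h}_{1},h_{2}y\bar{h}_{1})$.

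In each case the stabilizer is transitive on pairs $(q,\xi)$ of unit vectors, so $|\Pi_{W}(q\otimes\xi)|^{2}$ is constant. Summing over orthonormal bases shows that the constant is $\dim\G/(p(N-p))$. This equals $\frac{2}{3}$, $\frac{2}{3}$ and $\frac{3}{4}$, respectively.
\end{proof}

Both kinds of operators $F$ are smooth, positive, $K$-invariant, concave and homogeneous of degree one on $\cP$. They extend continuously by $0$ to $\partial\cP$, and satisfy $F(I)=p$ and $\Lambda\leq F$. Moreover,
\begin{equation}\label{DF}
DF(A)Y=\int_{\G}\tr_{W}Y\,d\mu_{A}(W)
\end{equation}
for a positive measure $\mu_{A}$ with $\int\pi_{W}\,d\mu_{A}>0$. Let us justify these statements.

The operator $F_{k}$ is a power mean of linear functions, with negative exponent, and $d\mu_{A}=F_{k}(A)^{k+1}(\tr_{W}A)^{-k-1}dW$. If $A\in\partial\cP$, then $\tr_{W}A$ vanishes to second order at some point of $\G$. The integral in (\ref{Fk}) then diverges, and Fatou's lemma gives continuity at $A$.

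For $F_{\mathrm{Lag}}$, note that $A^{\mathrm{sk}}$ anticommutes with $J$. So there is an orthonormal basis $v_{j}^{+}$, $v_{j}^{-}=Jv_{j}^{+}$ with $A^{\mathrm{sk}}v_{j}^{\pm}=\pm\beta_{j}v_{j}^{\pm}$ and $\beta_{j}\geq0$. For Lagrangian $W$ we have $\tr_{W}A=\frac{1}{2}\tr A+\tr_{W}A^{\mathrm{sk}}$. The expressions in parentheses in (\ref{FLag}) are therefore
\begin{equation*}
\Lambda_{\nu}=\tr_{W_{\nu}}A,\qquad W_{\nu}=\mathrm{span}\{v_{1}^{\nu_{1}},\dots,v_{n}^{\nu_{n}}\},
\end{equation*}
and the smallest is $\Lambda(A)$. Their product is a polynomial in $A$, hyperbolic with respect to $I$ (see \cite{HL17}), so $F_{\mathrm{Lag}}$ is concave by G\aa rding's theorem \cite{Garding}. We take $\mu_{A}=2^{-n}F(A)\sum_{\nu}\Lambda_{\nu}^{-1}\delta_{W_{\nu}}$, for any choice of the basis. Formula (\ref{DF}) follows from first order perturbation theory if the $\beta_{j}$ are positive and distinct, and by continuity in general.

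Concavity and homogeneity give $DF(A)I\geq F(I)$. Hence
\begin{equation}\label{mass}
\mu_{A}(\G)\geq1,\qquad\int_{\G}\tr_{W}A\,d\mu_{A}=F(A).
\end{equation}
The next lemma allows us to move and rescale the planes in (\ref{DF}) at a bounded cost. The motion need not come from $K$.

\begin{lemma}\label{moving}
Let $X$ be a smooth vector field on $\G$ with flow $T_{s}$, let $r\in C(\G)$, and let $A_{s}$ be a smooth curve in $\cP$. There is a smooth function $\Theta$ with $\Theta(0)=1$ such that, for small $|s|$,
\begin{equation*}
h(s):=\int_{\G}e^{2sr(W)}\tr_{T_{s}W}A_{s}\,d\mu_{A_{0}}(W)\geq\Theta(s)F(A_{s}),
\end{equation*}
with equality at $s=0$. The numbers $|\Theta'(0)|$ and $|\Theta''(0)|$ are bounded in terms of $F$, $\|X\|_{C^{2}}$ and $\sup|r|$ only.
\end{lemma}

\begin{proof}
Equality at $s=0$ is (\ref{mass}).

\medskip
\noindent{\bf Case 1.} $F=F_{k}$.
\medskip

Let $\mathcal{J}_{s}$ be the Jacobian of $T_{s}$. Define a probability measure and two functions on $\G$ by
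\begin{equation*}
d\mathfrak{m}=F(A_{0})^{k}(\tr_{W}A_{0})^{-k}dW,\quad y=e^{2sr}\frac{\tr_{T_{s}W}A_{s}}{\tr_{W}A_{0}},\quad z=e^{2ksr}\mathcal{J}_{s}.
\end{equation*}
Then $\int y\,d\mathfrak{m}=h(s)/F(A_{0})$, and a change of variables gives $\int y^{-k}z\,d\mathfrak{m}=(F(A_{0})/F(A_{s}))^{k}$. By H\"older's inequality,
\begin{equation*}
\Theta(s):=\left(\int z^{\frac{1}{k+1}}d\mathfrak{m}\right)^{\frac{k+1}{k}}\leq\left(\int y\,d\mathfrak{m}\right)\left(\int y^{-k}z\,d\mathfrak{m}\right)^{\frac{1}{k}}=\frac{h(s)}{F(A_{s})}.
\end{equation*}
This $\Theta$ has the required bounds, since $\mathfrak{m}$ has mass one.

\medskip
\noindent{\bf Case 2.} $F=F_{\mathrm{Lag}}$.
\medskip

Let $v_{j}^{\pm}$, $\beta_{j}$, $W_{\nu}$, $\Lambda_{\nu}$ belong to $A_{0}$, and let $\bar{r}$ be the mean of the numbers $r(W_{\nu})$. The arithmetic-geometric mean inequality gives $h(s)\geq e^{2s\bar{r}+2^{-n}\Delta(s)}F(A_{s})$, where
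\begin{equation*}
\Delta(s)=\sum_{\nu}\log\tr_{T_{s}W_{\nu}}A_{s}-2^{n}\log F(A_{s}).
\end{equation*}
We have $\Delta(0)=0$. It suffices to prove $\Delta'(0)=0$ and $\Delta''(0)\geq-C(n)\sup|X|^{2}$, for then we can take $\Theta=e^{2s\bar{r}-Cs^{2}}$. Both statements pass to limits. After adding to $A_{s}$ a small constant matrix which is diagonal in the basis $v_{j}^{\pm}$, we may thus assume that the $\beta_{j}$ are positive and distinct.

There is then a smooth curve $U_{s}\in U(n)$, with $U_{0}=I$, such that the $U_{s}v_{j}^{\pm}$ are eigenvectors of $A_{s}^{\mathrm{sk}}$. Let $Y_{\nu}\in\mathrm{Hom}(W_{\nu},W_{\nu}^{\perp})$ be the initial velocity of the plane $U_{s}^{-1}T_{s}W_{\nu}$. Its entries are $x_{ij}^{\nu}-z_{ij}^{\nu}$, where
\begin{equation*}
x_{ij}^{\nu}=\langle X(W_{\nu})v_{i}^{\nu_{i}},v_{j}^{-\nu_{j}}\rangle,\qquad z_{ij}^{\nu}=\langle\dot{U}_{0}v_{i}^{\nu_{i}},v_{j}^{-\nu_{j}}\rangle.
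\end{equation*}
Up to $o(s^{2})$, the projection of a unit vector $v$ to this plane has squared length $1-s^{2}|Y_{\nu}v|^{2}$ if $v\in W_{\nu}$, and $s^{2}|Y_{\nu}^{T}v|^{2}$ if $v\in W_{\nu}^{\perp}$. Therefore
\begin{equation*}
\Delta(s)=-s^{2}\sum_{i,j}\sum_{\nu}\frac{\nu_{i}\beta_{i}+\nu_{j}\beta_{j}}{\Lambda_{\nu}}\,(x_{ij}^{\nu}-z_{ij}^{\nu})^{2}+o(s^{2}).
\end{equation*}
Fix $i,j$, and let $\nu'$ be obtained from $\nu$ by changing the signs indexed by the set $\{i,j\}$. If $l\in\{1,2\}$ is the size of this set, then $\Lambda_{\nu'}-\Lambda_{\nu}=-l(\nu_{i}\beta_{i}+\nu_{j}\beta_{j})$. Since $\dot{U}_{0}$ commutes with $J$, we have $z_{ij}^{\nu'}=\pm z_{ij}^{\nu}$. With the same sign, put $y=x_{ij}^{\nu}-z_{ij}^{\nu}$ and $y'=\pm x_{ij}^{\nu'}-z_{ij}^{\nu}$. The pair $\nu,\nu'$ contributes $s^{2}/l$ times
\begin{equation*}
(\Lambda_{\nu'}-\Lambda_{\nu})\left(\frac{y^{2}}{\Lambda_{\nu}}-\frac{y'^{2}}{\Lambda_{\nu'}}\right)
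=\frac{\Lambda_{\nu'}}{\Lambda_{\nu}}y^{2}+\frac{\Lambda_{\nu}}{\Lambda_{\nu'}}y'^{2}-y^{2}-y'^{2}\geq-(y-y')^{2}.
\end{equation*}
As $|y-y'|\leq2\sup|X|$, the lemma follows.
\end{proof}

Until the end of Section 6, we assume (\ref{convex}) and (\ref{angle}), and $u$ is a smooth solution of (\ref{MA}). Replacing $u$ by $u-\varphi$ and $\chi$ by $\chi+\nabla^{2}\varphi$, we assume $\varphi=0$. A constant is \emph{uniform} if it depends only on the data listed in (1) of Theorem \ref{Main Theorem}. The letters $C,c,C_{0},C_{1},\dots$ denote positive uniform constants, and the bounds implied by $O(\cdot)$ are uniform. Further dependence is shown by a subscript, as in $C_{\epsilon}$.

\section{The lifted operator}
Fix a finite atlas, with a frame $E(x):\R^{N}\to T_{x}M$ of the $K$-structure over each chart. We arrange that all these objects have bounded derivatives, and that $x^{N}=\rho$ in the charts meeting $\partial M$. Coordinate derivatives are written $Dv$ or $v_{j}$, and points of $TM$ are written $(x,\eta)$. A function $v$ on $M$ defines the function $v_{\eta}=dv(\eta)$ on $TM$. A symmetric $2$-tensor $H$ defines the function $H(\eta,\eta)$, which we also call $H$.

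Fix an interior point $x_{0}$ and a unit vector $\xi\in T_{x_{0}}M$, and identify $T_{x_{0}}M$ with $\R^{N}$ by $E(x_{0})$. Let $\mu=\mu_{A}/\mu_{A}(\G)$, where $A=(\chi+\nabla^{2}u)(x_{0})$. At $x_{0}$, put
\begin{equation*}
L_{W}v=\tr_{W}\nabla^{2}v,\qquad L=\int_{\G}L_{W}\,d\mu.
\end{equation*}
Thus $L$ is a positive multiple of the linearized operator, and $|Lu|\leq C$ by (\ref{mass}).

A \emph{control} is a smooth section $R=X+\Omega+r\,\mathrm{Id}_{W}$ of the bundle over $\G$ with fibres
\begin{equation*}
\mathcal{R}_{W}=T_{W}\G\oplus\mathfrak{so}(W)\oplus\R\,\mathrm{Id}_{W}\subset\mathrm{Hom}(W,\R^{N}).
\end{equation*}
We write $|R|$ for its norm at $W$ and $\|R\|$ for its $C^{2}$ norm on $\G$. Given $W$, take an orthonormal basis $\tau_{1},\dots,\tau_{p}$ of $W$. Let $e_{i}(s)$ be the parallel transport of $e^{s\Omega}\tau_{i}$ to $T_{s}W$, in the tautological bundle along the flow line of $X$. With $x_{s}=x_{0}+s\xi$, define
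\begin{equation*}
\tau_{i}(s)=e^{sr}E(x_{s})e_{i}(s),\qquad b(s)=-\sum_{i}\Gamma_{x_{s}}(\tau_{i}(s),\tau_{i}(s)),
\end{equation*}
where $\Gamma$ stands for the Christoffel symbols of $\nabla$. For any function $v$, we then have, at $x_{s}$,
\begin{equation}\label{Ls}
L_{W}^{s}v:=\sum_{i}D^{2}v(\tau_{i}(s),\tau_{i}(s))+Dv(b(s))=e^{2sr}\tr_{E(x_{s})T_{s}W}\nabla^{2}v.
\end{equation}
Dots will denote derivatives at $s=0$. Note that
\begin{equation}\label{dots}
\dot{\tau}_{i}=R\tau_{i}+(\partial_{\xi}E)E^{-1}\tau_{i},\qquad\dot{b}=O(1+|R|).
\end{equation}
Put $\hat{\tau}_{i}=(\tau_{i},\dot{\tau}_{i})$ and $\hat{b}=(b(0),\dot{b})$. For a function $\Phi(x,\eta)$, we define at $(x_{0},\xi)$
\begin{equation*}
\hL_{W}\Phi=\sum_{i}D^{2}\Phi(\hat{\tau}_{i},\hat{\tau}_{i})+D\Phi(\hat{b}),\quad
\hn\Phi=\sum_{i}D\Phi(\hat{\tau}_{i})\tau_{i},\quad\hL=\int_{\G}\hL_{W}\,d\mu.
\end{equation*}
These do not depend on the basis $\tau_{i}$. If $\Phi$ has a local maximum at $(x_{0},\xi)$, then $\hL_{W}\Phi\leq0$ for every control. So the control can be chosen after the maximum point is known. On functions of $x$ alone, $\hL_{W}=L_{W}$. The chain rule reads
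\begin{equation*}
\hL_{W}\Psi(\Phi^{1},\Phi^{2},\dots)=\sum_{j}\Psi_{j}\hL_{W}\Phi^{j}+\sum_{j,l}\Psi_{jl}\langle\hn\Phi^{j},\hn\Phi^{l}\rangle.
\end{equation*}
Differentiating the first expression in (\ref{Ls}) once and twice gives
\begin{align}
\hL_{W}v_{\eta}&=\frac{d}{ds}\Big|_{s=0}L_{W}^{s}v,\label{first variation}\\
\hL_{W}\big(D^{2}v(\eta,\eta)\big)&=\frac{d^{2}}{ds^{2}}\Big|_{s=0}L_{W}^{s}v-2\sum_{i}D^{2}v(\tau_{i},\ddot{\tau}_{i})-Dv(\ddot{b}).\label{second variation}
\end{align}
Indeed, both sides of (\ref{second variation}) are equal to
\begin{equation*}
\begin{split}
&\sum_{i}\left(D^{4}v(\xi,\xi,\tau_{i},\tau_{i})+4D^{3}v(\xi,\tau_{i},\dot{\tau}_{i})+2D^{2}v(\dot{\tau}_{i},\dot{\tau}_{i})\right)\\
&\qquad+D^{3}v(\xi,\xi,b)+2D^{2}v(\xi,\dot{b}).
\end{split}
\end{equation*}
The error terms in (\ref{second variation}) contain no third derivatives, which is the purpose of the construction.

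From now on we use the notation
\begin{equation*}
q=\pi_{W}\grad\rho,\qquad\sigma=d\rho(\xi),\qquad\ell=-L_{W}\rho\geq1.
\end{equation*}

\begin{lemma}\label{basic}
For every control, we have $\hn\rho=q$ and
\begin{align*}
\hn|\eta|^{2}&=2R^{T}\xi+O(1),&\hL_{W}|\eta|^{2}&=2|R|^{2}+O(1+|R|),\\
\hn\rho_{\eta}&=R^{T}\grad\rho+\pi_{W}\zeta,&\hL_{W}\rho_{\eta}&=-2r\ell+O(1+|X|),
\end{align*}
where $\zeta$ is a vector independent of $W$ and $R$, with $|\zeta|\leq C$.
\end{lemma}

\begin{proof}
The last formula follows from (\ref{first variation}) and the second expression in (\ref{Ls}). The others follow from (\ref{dots}), with $\langle\zeta,\tau\rangle=D^{2}\rho(\xi,\tau)+D\rho((\partial_{\xi}E)E^{-1}\tau)$.
\end{proof}

Next, fix a smooth vector field $Z$ with $d\rho(Z)=1$ near $\partial M$, and define
\begin{equation*}
H=\nabla^{2}u-du(Z)\nabla^{2}\rho,\qquad\cD_{W}^{2}=\sum_{i}|\nabla^{2}u(\tau_{i},\cdot)|^{2},\qquad\cD^{2}=\int_{\G}\cD_{W}^{2}\,d\mu.
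\end{equation*}
In coordinates, $H_{ij}=u_{ij}-\sum_{l}\gamma_{ij}^{l}u_{l}$ with smooth coefficients independent of $u$. Near $\partial M$, this expression vanishes if $u$ is replaced by $\rho$. Hence $\gamma_{ij}^{N}=0$ there in the boundary charts.

\begin{lemma}\label{differentiated}
Let $R$ be a control, and let $C_{R}$ denote constants which may also depend on an upper bound for $\|R\|$.
\begin{enumerate}[(1)]
\item We have $|\hL u_{\eta}|\leq C_{R}$.
\item If $|du|$ is uniformly bounded, then
\begin{equation*}
|Lu_{j}|\leq C(1+\cD),\qquad L|du|^{2}\geq\cD^{2}-C,\qquad\hL H\geq-C_{R}(1+\cD).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{moving} to the matrix $A_{s}$ of $(\chi+\nabla^{2}u)(x_{s})$ in the frame $E(x_{s})$. The function $h(s)-\Theta(s)f(x_{s})$ has a local minimum at $s=0$. So $|h'(0)|\leq C_{R}$ and $h''(0)\geq-C_{R}$. Divide by $\mu_{A}(\G)\geq1$ and subtract the terms containing $\chi$. This gives
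\begin{equation}\label{two derivatives}
\left|\frac{d}{ds}\Big|_{s=0}\int L_{W}^{s}u\,d\mu\right|\leq C_{R},\qquad\frac{d^{2}}{ds^{2}}\Big|_{s=0}\int L_{W}^{s}u\,d\mu\geq-C_{R}.
\end{equation}
Now (1) follows from (\ref{first variation}).

Assume $|du|\leq C$. For $R=0$ and $\xi=\partial_{j}/|\partial_{j}|$, the definition of $\hL_{W}$ gives $|\partial_{j}|\,\hL_{W}u_{\eta}=L_{W}u_{j}+O(1+\cD_{W})$. So (1) implies the bound for $Lu_{j}$. It follows that
\begin{equation*}
L|du|^{2}=2\cD^{2}+2\sum_{j,l}g^{jl}u_{l}Lu_{j}+O(1+\cD)\geq\cD^{2}-C.
\end{equation*}
For general $R$ and $\xi$, we have $|\ddot{\tau}_{i}|+|\ddot{b}|\leq C_{R}$. By (\ref{second variation}) and (\ref{two derivatives}), $\hL(D^{2}u(\eta,\eta))\geq-C_{R}(1+\cD)$. Finally, $\hL(\gamma^{l}(\eta,\eta)u_{l})$ differs from $\gamma^{l}(\xi,\xi)Lu_{l}$ by at most $C_{R}(1+\cD)$. This proves the bound for $\hL H$.
\end{proof}

\section{Construction of the weight}
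We shall compute eigenvalues with respect to the metrics
\begin{equation}\label{weight}
w_{\epsilon}=\theta(\varrho)|\eta|^{2}+\kappa\varrho^{-a}\rho_{\eta}^{2},\qquad\varrho=\rho+\epsilon,\quad0<\epsilon\leq1.
\end{equation}
For small $\epsilon$, they give a large length to the normal direction at $\partial M$. For a covector $\omega$, write $|\omega|_{W}$ for the norm of its restriction to $W$.

\begin{proposition}\label{barrier}
There are uniform constants $a,\kappa,c\in(0,1)$ and a bounded smooth function $\theta>0$ on $(0,1+\max\rho]$, independent of $u$ and $\epsilon$, with the following property. For every interior point $x_{0}$ and unit vector $\xi$ at $x_{0}$, there is a control with $\|R\|\leq C_{\epsilon}$ such that
\begin{equation}\label{barrier inequality}
\hL_{W}w_{\epsilon}\leq-c+C_{\epsilon}|w_{\epsilon}(\xi,\cdot)|_{W}\quad\text{for all $W\in\G$.}
\end{equation}
\end{proposition}

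\begin{proof}
By Lemma \ref{basic}, there is $C_{0}\geq1$ such that, for every positive increasing $\theta$ and every control,
\begin{equation}\label{barrier 1}
\begin{split}
\hL_{W}(\theta|\eta|^{2})\leq{}&-\theta'+\theta''|q|^{2}+4\theta'\langle Rq,\xi\rangle+2\theta|R|^{2}\\
&+C_{0}\left(\theta+\theta|R|+\theta'|q|\right).
\end{split}
\end{equation}
Put $\alpha=8C_{0}^{2}$ and $\rho_{*}=1+\max\rho$. For a small $\delta\leq1/\alpha$, choose a smooth nonincreasing function $\vartheta\geq2\alpha e^{\alpha\rho_{*}}$ on $(0,\rho_{*}]$ which equals $\alpha/(1-e^{-\alpha t})$ on $(0,\delta]$. Define $\theta_{0}$ by $(\log\theta_{0})'=e^{-\alpha t}\vartheta$, with $\theta_{0}=1-e^{-\alpha t}$ on $(0,\delta]$. For $a\in(0,\frac{1}{2}]$, let $\theta=\theta_{0}^{1-a}$ and $\psi=\log\theta$. Then
\begin{align}
&\psi'\geq\alpha,\quad\psi''\leq-\alpha\psi'&&\text{on $(0,\rho_{*}]$,}\label{theta 1}\\
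&\theta''\leq-\alpha\theta',\quad t\psi'\geq\tfrac{1}{4},\quad t^{1-a}\leq\theta\leq\alpha t^{1-a}&&\text{on $(0,\delta]$.}\label{theta 2}
\end{align}
We choose $\kappa$ and $a$ at the end; until then, $C$ and $c$ are independent of them. Note that $|w_{\epsilon}(\xi,\cdot)|_{W}=|y|$, where
\begin{equation}\label{y}
y=\theta\,\pi_{W}\xi+\kappa\varrho^{-a}\sigma q.
\end{equation}

\medskip
\noindent{\bf Case 1.} $\varrho(x_{0})\geq\delta$.
\medskip

Here $\theta$, $\psi'$ and $\varrho$ lie between positive uniform constants. With $\xi^{\perp}=\xi-\pi_{W}\xi$, take
\begin{equation*}
R=-\psi'\,\Pi_{W}(q\otimes\xi^{\perp}).
\end{equation*}
Then $\|R\|\leq C$ and $\theta|R|\leq\theta'|q|$. By (\ref{angle}),
\begin{equation*}
\begin{split}
\theta''|q|^{2}+4\theta'\langle Rq,\xi\rangle+2\theta|R|^{2}
&=\theta\psi''|q|^{2}+\theta\psi'^{2}\left(|q|^{2}-2|\Pi_{W}(q\otimes\xi^{\perp})|^{2}\right)\\
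&\leq-\alpha\theta'|q|^{2}+\theta\psi'^{2}|q|^{2}|\pi_{W}\xi|^{2}.
\end{split}
\end{equation*}
This is the step which needs the constant $\frac{1}{2}$. We also have $C_{0}\theta\leq\frac{1}{8}\theta'$ and $2C_{0}|q|\leq\frac{1}{4}+\alpha|q|^{2}$. So (\ref{barrier 1}) gives
\begin{equation*}
\hL_{W}(\theta|\eta|^{2})\leq-\tfrac{1}{2}\theta'+C|\pi_{W}\xi|.
\end{equation*}
By (\ref{y}), $|\pi_{W}\xi|\leq C(\kappa+|y|)$. The second term of (\ref{weight}) contributes at most $C\kappa$. Hence
\begin{equation}\label{case 1}
\hL_{W}w_{\epsilon}\leq-c+C\kappa+C|y|.
\end{equation}

\medskip
\noindent{\bf Case 2.} $\varrho(x_{0})<\delta$.
\medskip

Take $R=r\,\mathrm{Id}_{W}$ with $r=a\sigma/\varrho$, so that $\|R\|\leq C_{\epsilon}$. Using $|R|\leq1+pr^{2}$ in (\ref{barrier 1}), together with (\ref{theta 1}) and (\ref{theta 2}), we get
\begin{equation*}
\begin{split}
\hL_{W}(\theta|\eta|^{2})&\leq-\tfrac{1}{2}\theta'+C\theta r^{2}+4\theta'r\langle q,\xi\rangle\\
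&\leq\varrho^{-a}\left(-\frac{1}{8}+\frac{Ca^{2}\sigma^{2}}{\varrho}\right)+4\theta'r\langle q,\xi\rangle.
\end{split}
\end{equation*}
By (\ref{y}) and $4\varrho\psi'\geq1$,
\begin{equation*}
4\theta'r\langle q,\xi\rangle=4\psi'r\left(\langle q,y\rangle-\kappa\varrho^{-a}\sigma|q|^{2}\right)\leq C_{\epsilon}|y|-\kappa\varrho^{-a}\frac{a\sigma^{2}|q|^{2}}{\varrho^{2}}.
\end{equation*}
On the other hand, $\hn\rho_{\eta}=rq+\pi_{W}\zeta$, and Lemma \ref{basic} yields
\begin{equation*}
\begin{split}
\varrho^{a}\hL_{W}(\varrho^{-a}\rho_{\eta}^{2})={}&2|rq+\pi_{W}\zeta|^{2}-4r\langle q,rq+\pi_{W}\zeta\rangle+\frac{a(a+1)\sigma^{2}|q|^{2}}{\varrho^{2}}\\
&+\frac{a\ell\sigma^{2}}{\varrho}-4r\ell\sigma+O(1)\\
={}&\frac{a(1-a)\sigma^{2}|q|^{2}}{\varrho^{2}}-\frac{3a\ell\sigma^{2}}{\varrho}+O(1).
\end{split}
\end{equation*}
The last three displays imply
\begin{equation}\label{case 2}
\hL_{W}w_{\epsilon}\leq\varrho^{-a}\left(-\frac{1}{8}+C\kappa+(Ca-3\kappa)\frac{a\sigma^{2}}{\varrho}\right)+C_{\epsilon}|y|,
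\end{equation}
and here $\varrho^{-a}\geq1$.

Choose first $\kappa$ small, and then $a$ small compared with $\kappa$. Then (\ref{case 1}) and (\ref{case 2}) give (\ref{barrier inequality}).
\end{proof}

For a symmetric $2$-tensor $G$, let $\lambda_{1}(G;w_{\epsilon})$ be its largest eigenvalue with respect to $w_{\epsilon}$.

\begin{lemma}\label{maximum}
Let $G$ be a smooth symmetric $2$-tensor and $P$ a smooth function. Suppose that
\begin{equation*}
Q=\lambda_{1}(G;w_{\epsilon})+P
\end{equation*}
attains its maximum at an interior point $x_{0}$, and that $\lambda=\lambda_{1}(G;w_{\epsilon})(x_{0})\geq0$. Let $\xi$ be an eigenvector for $\lambda$ with $|\xi|=1$. Then, for the control of Proposition \ref{barrier},
\begin{equation*}
c\lambda+\hL G+w_{\epsilon}(\xi,\xi)LP\leq C_{\epsilon}\int_{\G}\left(|G(\xi,\cdot)|_{W}+|dP|_{W}\right)d\mu.
\end{equation*}
\end{lemma}

\begin{proof}
The smooth function $G+(P-Q(x_{0}))w_{\epsilon}$ is nonpositive on $TM$ and vanishes at $(x_{0},\xi)$. Hence
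\begin{equation*}
0\geq\hL_{W}G-\lambda\hL_{W}w_{\epsilon}+w_{\epsilon}L_{W}P+2\langle\hn P,\hn w_{\epsilon}\rangle.
\end{equation*}
We have $|\hn P|=|dP|_{W}$, $|\hn w_{\epsilon}|\leq C_{\epsilon}$ and $\lambda w_{\epsilon}(\xi,\cdot)=G(\xi,\cdot)$. Insert (\ref{barrier inequality}) and integrate with respect to $\mu$.
\end{proof}

\section{Zero and first order estimates}

\begin{proposition}\label{first order}
There is a uniform constant $C$ such that $|u|\leq C\rho$ and $|du|\leq C$ on $M$.
\end{proposition}

\begin{proof}
For large $C$, (\ref{convex}) gives $\Lambda(\chi+C\nabla^{2}\rho)<0$ and $\Lambda(\chi-C\nabla^{2}\rho)>\sup f$. Since $0<\Lambda(\chi+\nabla^{2}u)\leq f$, the function $u-C\rho$ has no interior maximum and $u+C\rho$ has no interior minimum. Thus $|u|\leq C\rho$, and $|du|\leq C$ on $\partial M$.

Take $\epsilon=1$, $G=du\otimes du$ and $P=Bu^{2}$ in Lemma \ref{maximum}, with $B\geq1$ to be chosen. We only need to bound $\lambda$ when $Q$ has an interior maximum. Put $\mathcal{E}^{2}=\int|du|_{W}^{2}\,d\mu$. Since $|du(\xi)|\leq C\sqrt{\lambda}$, Lemma \ref{differentiated} gives
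\begin{equation*}
\hL G\geq2du(\xi)\,\hL u_{\eta}\geq-C\sqrt{\lambda}.
\end{equation*}
Also $LP=2B\mathcal{E}^{2}+2BuLu\geq2B\mathcal{E}^{2}-CB$. So, with constants independent of $B$,
\begin{equation*}
c\lambda+cB\mathcal{E}^{2}\leq C\sqrt{\lambda}\,(1+\mathcal{E})+CB(1+\mathcal{E}).
\end{equation*}
Fix $B$ so large that $C\sqrt{\lambda}\,\mathcal{E}\leq\frac{c}{2}\lambda+\frac{c}{2}B\mathcal{E}^{2}$. Then $\lambda\leq C$.
\end{proof}

\section{Second order estimate}
This section is devoted to the following bound.

\begin{proposition}\label{second order}
The number $S=1+\sup_{M}|\nabla^{2}u|$ is bounded by a uniform constant.
\end{proposition}

By Proposition \ref{first order}, $|H-\nabla^{2}u|\leq C$. Therefore
\begin{equation}\label{trace}
\tr_{W}H\geq-C\quad\text{for all $W\in\G$,}\qquad\tr H\geq-C.
\end{equation}
We first reduce the estimate to the boundary.

\begin{lemma}\label{reduction}
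For $0<\epsilon\leq1$, we have
\begin{equation*}
\sup_{M}\lambda_{1}(H;w_{\epsilon})\leq C_{\epsilon}+\max\Big(0,\sup_{\partial M}\lambda_{1}(H;w_{\epsilon})\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Consider $Q=\lambda_{1}(H;w_{\epsilon})+|du|^{2}$. We may assume that it attains its maximum at an interior point, where the eigenvalue $\lambda$ is nonnegative. Both $|H(\xi,\cdot)|_{W}$ and $|d(|du|^{2})|_{W}$ are at most $C(1+\cD_{W})$. Lemmas \ref{differentiated} and \ref{maximum} then give\begin{equation*}
c\lambda+C_{\epsilon}^{-1}\cD^{2}\leq C_{\epsilon}(1+\cD).
\end{equation*}
So $\lambda\leq C_{\epsilon}$.
\end{proof}

Near $\partial M$ we use a different control. For $B\geq1$, $\gamma\in(0,1)$ and $m\in\{1,2\}$, let $U_{B}=\{\rho\leq1/(4B)\}$. On nonzero vectors over $U_{B}$, define the positive function
\begin{equation*}
\Psi_{m}=C_{1}(\rho-B\rho^{2})|\eta|^{m}+|\eta|^{m-1}\sqrt{\gamma^{2}|\eta|^{2}+\rho_{\eta}^{2}}.
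\end{equation*}

\begin{lemma}\label{collar}
There are uniform constants $B_{0},C_{1}\geq1$ such that the following holds for all $B\geq B_{0}$, $\gamma$ and $m$. At each unit vector $\xi$ over the interior of $U_{B}$, there is a control with $\|R\|\leq C$ for which
\begin{equation*}
\hn\rho_{\eta}=0\quad\text{and}\quad\hL_{W}\Psi_{m}\leq-1-B|q|^{2}\quad\text{for all $W\in\G$.}
\end{equation*}
\end{lemma}

\begin{proof}
For large $B_{0}$, we have $|d\rho|\geq c$ on $U_{B_{0}}$. Consider the map $\mathcal{R}_{W}\to W$, $R\mapsto R^{T}\grad\rho$. Its adjoint sends $v\in W$ to the projection of $v\otimes\grad\rho$ onto $\mathcal{R}_{W}$. By (\ref{angle}), the squared norm of this projection is at least
\begin{equation*}
\tfrac{1}{2}|v|^{2}\left(|d\rho|^{2}-|q|^{2}\right)+\tfrac{1}{2}\left(|v|^{2}|q|^{2}-\langle v,q\rangle^{2}\right)+\tfrac{1}{p}\langle v,q\rangle^{2}\geq\tfrac{1}{2p}|d\rho|^{2}|v|^{2}.
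\end{equation*}
So the equation $R^{T}\grad\rho=-\pi_{W}\zeta$ is solvable. Its solution of least norm is smooth in $W$, with $\|R\|\leq C$. For this control, $\hn\rho_{\eta}=0$ by Lemma \ref{basic}.

Regard the second term of $\Psi_{m}$ as a function of $|\eta|^{2}$ and $\rho_{\eta}$. At $|\eta|=1$, its first derivatives and its second derivative in $|\eta|^{2}$ are bounded independently of $\gamma$. The other second derivatives do not enter the chain rule, because $\hn\rho_{\eta}=0$. Hence $\hL_{W}$ of this term is at most $C$. For the first term, if $B_{0}$ is large,
\begin{equation*}
\hL_{W}\left((\rho-B\rho^{2})|\eta|^{m}\right)\leq-\tfrac{1}{2}-2B|q|^{2}+C|q|+\frac{C}{B}\leq-\tfrac{1}{4}-B|q|^{2}.
\end{equation*}
It remains to take $C_{1}$ large.
\end{proof}

\begin{lemma}\label{mixed}
In a boundary chart, $|u_{i}|\leq C\rho$ on $U_{B_{0}}$ for $i<N$. On $\partial M$, we have $|u_{iN}|\leq C$ for $i<N$, and
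\begin{equation}\label{H on boundary}
H(\eta,\eta)\leq C|\eta||\rho_{\eta}|+u_{NN}\rho_{\eta}^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $B=B_{0}$, and let $\lambda$ be the maximum of $u_{\eta}/\Psi_{1}$ over the nonzero vectors on $U_{B}$. On $\partial M$ we have $|u_{\eta}|\leq C|\rho_{\eta}|$, and on $\{\rho=1/(4B)\}$ we have $\Psi_{1}\geq c|\eta|$. So $\lambda\leq C$ if the maximum lies over $\partial U_{B}$. Otherwise, Lemmas \ref{differentiated} and \ref{collar} give
\begin{equation*}
0\geq\hL(u_{\eta}-\lambda\Psi_{1})\geq\lambda-C
\end{equation*}
at a maximizing unit vector. Letting $\gamma\to0$, we obtain $|u_{\eta}|\leq C(\rho|\eta|+|\rho_{\eta}|)$. This bounds $u_{i}$, and hence $u_{iN}$ on $\partial M$. Finally, $u=0$ and $\gamma_{ij}^{N}=0$ on $\partial M$. So there $H=D^{2}u$, and $u_{ij}=0$ for $i,j<N$. This proves (\ref{H on boundary}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{second order}]
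Let $t\in(0,1)$ be a small number, to be fixed at the end, with $B:=t^{-2}\geq B_{0}$. The constants $C$ below do not depend on $t$. We may assume that $S$ exceeds any given constant $C_{t}$, since otherwise there is nothing to prove. In particular, we assume $S\geq t^{-3}$.

\medskip
\noindent{\bf Step 1.} We prove
\begin{align}
H(\eta,\eta)&\leq t^{2}S|\eta|^{2}+C_{2}S\rho_{\eta}^{2}&&\text{on $M$,}\label{weak 1}\\
H(\eta,\eta)&\leq t^{4}S|\eta|^{2}&&\text{on $\{\rho\geq t^{2}/4\}$,}\label{weak 2}\\
1+\cD&\leq CtS\,\mathcal{N},\quad\mathcal{N}:=1+B\int|q|^{2}d\mu,&&\text{in the interior.}\label{weak 3}
\end{align}

On $\partial M$ we have $w_{\epsilon}=\theta(\epsilon)|\eta|^{2}+\kappa\epsilon^{-a}\rho_{\eta}^{2}$ and $u_{NN}\leq CS$. By (\ref{H on boundary}) and Lemma \ref{reduction}, $H\leq(C_{\epsilon}+C\epsilon^{a}S)w_{\epsilon}$ on $M$. If $S\geq C_{\epsilon}\epsilon^{-a}$, it follows that
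\begin{equation*}
H(\eta,\eta)\leq C_{2}S\left(\epsilon^{a}|\eta|^{2}+\Big(\frac{\epsilon}{\rho+\epsilon}\Big)^{a}\rho_{\eta}^{2}\right).
\end{equation*}
Taking $\epsilon$ small in terms of $t$ gives (\ref{weak 1}) and (\ref{weak 2}). We enlarge $C_{2}$ so that $C_{2}\geq1$ and $u_{NN}\leq C_{2}S$ on $\partial M$.

The tensor $Y=t^{2}Sg+C_{2}S\,d\rho\otimes d\rho-H$ is nonnegative, and $|Y|\leq CS$. By (\ref{trace}), $\tr_{W}Y\leq CS(t^{2}+|q|^{2})$. Hence
\begin{equation*}
\sum_{i}|Y(\tau_{i},\cdot)|^{2}\leq|Y|\tr_{W}Y\leq CS^{2}(t^{2}+|q|^{2}).
\end{equation*}
Thus $\cD_{W}^{2}\leq Ct^{2}S^{2}(1+B|q|^{2})$. Since $\mathcal{N}\geq1$, this proves (\ref{weak 3}).

\medskip
\noindent{\bf Step 2.} We prove that, in a boundary chart,
\begin{equation}\label{third}
\sum_{i,j<N}u_{Nij}v^{i}v^{j}\leq CtS|v|^{2}\quad\text{on $\partial M$, for all $v\in\R^{N-1}$.}
\end{equation}

Let $\lambda$ be the maximum of $(H-2C_{2}S\rho_{\eta}^{2})/\Psi_{2}$ over the nonzero vectors on $U_{B}$. It is attained at some $(x_{0},\xi)$ with $|\xi|=1$. We claim that $\lambda\leq CtS$, and may assume $\lambda>0$.

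If $x_{0}\in\partial M$, then $\lambda\leq C$ by (\ref{H on boundary}). If $\rho(x_{0})=t^{2}/4$, then $\Psi_{2}\geq3t^{2}/16$, and (\ref{weak 2}) gives $\lambda\leq6t^{2}S$. In the remaining case, use the control of Lemma \ref{collar}. Since $\lambda>0$, (\ref{weak 1}) forces $|\sigma|\leq t$. Therefore $\hL\rho_{\eta}^{2}=2\sigma\hL\rho_{\eta}\leq Ct$. By Lemma \ref{differentiated} and (\ref{weak 3}),
\begin{equation*}
0\geq\hL\left(H-2C_{2}S\rho_{\eta}^{2}-\lambda\Psi_{2}\right)\geq-CtS\,\mathcal{N}+\lambda\mathcal{N}.
\end{equation*}
This proves the claim.

Letting $\gamma\to0$, we get $H(\eta,\eta)\leq CtS\rho|\eta|^{2}$ on $U_{B}$ whenever $\rho_{\eta}=0$. Near $\partial M$, we have $|H_{ij}-u_{ij}|\leq C\rho$, by Lemma \ref{mixed} and $\gamma_{ij}^{N}=0$. So
\begin{equation*}
\sum_{i,j<N}u_{ij}v^{i}v^{j}\leq CtS\,x^{N}|v|^{2}.
\end{equation*}
Both sides vanish at $x^{N}=0$, and (\ref{third}) follows.

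\medskip
\noindent{\bf Step 3.} We prove that $u_{NN}\leq CtS$ on $\partial M$.
\medskip

Translate a boundary chart so that the given point is the origin, and write $x=(x',x^{N})$. For a uniform $r_{0}$ and small $t$, we can choose the chart to contain the closure of
\begin{equation*}
V=\{|x'|<r_{0},\ 0<x^{N}<t^{2}/4\}.
\end{equation*}
Define
\begin{equation*}
v=u_{N}-u_{N}(0)-\sum_{i<N}u_{Ni}(0)x^{i},\qquad\Psi=|x'|^{2}+C_{3}(\rho-B\rho^{2}).
\end{equation*}
For a large uniform $C_{3}$, we have $L\Psi\leq-\mathcal{N}$ in $V$. By Lemmas \ref{differentiated} and \ref{mixed} and (\ref{weak 3}), we have $|v|\leq C$ and $Lv\geq-CtS\,\mathcal{N}$ in $V$.

On $\{x^{N}=0\}$, Taylor's formula and (\ref{third}) give $v\leq CtS|x'|^{2}$. On the rest of $\partial V$, we have $tS\Psi\geq ct^{3}S\geq c$. So for a large uniform $C_{4}$, the function $v-C_{4}tS\Psi$ is nonpositive on $\partial V$, and $L$ applied to it is positive in $V$. It is therefore nonpositive in $V$. It vanishes at the origin, so its derivative in $x^{N}$ there is nonpositive. This gives $u_{NN}(0)\leq C_{3}C_{4}tS$.

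\medskip
Now (\ref{H on boundary}) gives $H\leq CtS\,g$ on $\partial M$. Lemma \ref{reduction} with $\epsilon=1$ extends this bound to $M$, and (\ref{trace}) yields $S\leq C+C_{5}tS$. We fix $t\leq1/(2C_{5})$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{Main Theorem}}

\begin{proof}[Proof of (1)]
The difference of two solutions satisfies a linear elliptic equation without zero order term, because $\cP$ is convex. This gives uniqueness.

For existence, we again assume $\varphi=0$. Choose $C$ with $\chi-C\nabla^{2}\rho\in\cP$, and consider (\ref{MA}) with right hand side
\begin{equation*}
f_{s}=(1-s)F(\chi-C\nabla^{2}\rho)+sf,\qquad0\leq s\leq1.
\end{equation*}
For $s=0$, a solution is $-C\rho$. The linearized Dirichlet problem is invertible, so the set of $s$ for which a smooth solution exists is open.

Propositions \ref{first order} and \ref{second order} bound these solutions in $C^{2}(M)$. Since $F=0$ on $\partial\cP$ and $f_{s}$ has a positive lower bound, $\chi+\nabla^{2}u$ stays in a compact subset of $\cP$. So in each chart the equation is smooth, concave in $D^{2}u$ and uniformly elliptic along the solutions. For such an equation with smooth Dirichlet data, a $C^{2}$ bound implies a $C^{2,\alpha'}$ bound up to the boundary for some $\alpha'>0$. This is the Evans--Krylov theorem with its boundary version; see \cite[Theorem 1]{CKNS}. Schauder theory then bounds all higher derivatives. Hence the set of such $s$ is closed, and contains $1$. The stated $C^{2}$ bound is given by Propositions \ref{first order} and \ref{second order}.
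\end{proof}

Recall that a continuous $u$ solves the equation in (\ref{homogeneous}) in the viscosity sense if, for every $C^{2}$ test function $v$, we have $\Lambda(\chi+\nabla^{2}v)\geq0$ at the interior local maxima of $u-v$, and $\Lambda(\chi+\nabla^{2}v)\leq0$ at the interior local minima. This is the notion of solution used in \cite{HL11}.

\begin{proof}[Proof of (2)]
Fix $F=F_{k}$, and let $u^{(j)}$ solve (\ref{MA}) with $f=1/j$. By (1), this sequence is bounded in $C^{2}(M)$. So a subsequence converges in $C^{1}$ to some $u\in C^{1,1}(M)$, with $u=\varphi$ on $\partial M$. Since
\begin{equation*}
0<\Lambda(\chi+\nabla^{2}u^{(j)})\leq1/j,
\end{equation*}
the limit $u$ is a viscosity solution.

By (\ref{convex}), we also have $\Lambda(\chi+\nabla^{2}(u^{(j)}+2\rho/j))<0$. Let $\tilde{u}$ be any continuous viscosity solution of (\ref{homogeneous}). Using $u^{(j)}$ and $u^{(j)}+2\rho/j$ as test functions, we find
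\begin{equation*}
u^{(j)}\leq\tilde{u}\leq u^{(j)}+2\rho/j.
\end{equation*}
Hence $\tilde{u}=u$.
\end{proof}

\section{Two examples}
In this section, $\nabla$ is the Levi-Civita connection and $\chi=0$.

The first example adapts a well-known one from the complex case (compare \cite{BF}). Suppose that both $V$ and $V^{\perp}$ belong to $\G$. This happens for Lagrangian planes, for Cayley planes, and for special Lagrangian planes when $n$ is even. On the Euclidean unit ball, let
\begin{equation*}
u=\left(|\pi_{V}x|^{2}-\tfrac{1}{2}\right)_{+}^{2}+\left(|\pi_{V^{\perp}}x|^{2}-\tfrac{1}{2}\right)_{+}^{2}.
\end{equation*}
This function is convex, and near each interior point it is constant along $V$ or along $V^{\perp}$. So it solves (\ref{homogeneous}) with the smooth boundary values $(|\pi_{V}x|^{2}-\frac{1}{2})^{2}$. It is not $C^{2}$.

For the second example, let $K=Sp(2)$ and let $\G$ consist of the quaternionic lines in $\mathbb{H}^{2}$. The argument of Lemma \ref{examples} gives the constant $\frac{1}{4}$ in place of $\frac{1}{2}$ in (\ref{angle}).

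\begin{proposition}
For this $\G$, there are a strictly $\G$-convex $M$ and a smooth $\varphi$ such that (\ref{homogeneous}) has no viscosity solution which is continuous on $M$ and locally Lipschitz in the interior.
\end{proposition}

\begin{proof}
Write points of $\mathbb{H}^{2}$ as $(x,y)$, and put $r=|y|$ and $\phi=50r^{2}$. Let $g$ be $e^{2\phi}$ times the Euclidean metric. In Euclidean terms,
\begin{equation*}
\mathcal{L}_{W}v:=e^{2\phi}\tr_{W}\nabla^{2}v=\tr_{W}D^{2}v+4\langle D\phi,Dv\rangle-2\langle\pi_{W}D\phi,\pi_{W}Dv\rangle.
\end{equation*}
Each $W\in\G$ has a Euclidean orthonormal basis $(s_{1}e_{i},s_{2}e_{i}')$, where $s_{1},s_{2}\geq0$, $s_{1}^{2}+s_{2}^{2}=1$, and $\{e_{i}\}$, $\{e_{i}'\}$ are orthonormal bases of $\mathbb{H}$.

Let $\rho=4-|x|^{2}-Br^{2}$ and $M=\{\rho\geq0\}$. On $M$, we have $\mathcal{L}_{W}(-\rho)\geq8-800r$. So for large $B$, (\ref{convex}) holds, and also $200r^{2}\leq1$.

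Let $z=(1-|x|^{2})_{+}$, $h=z^{10}$ and $v=h\,r^{1/2}$. Where $v>0$, we compute
\begin{equation*}
\begin{split}
r^{-1/2}\mathcal{L}_{W}v&\geq s_{1}^{2}\Delta h+\frac{5s_{2}^{2}h}{4r^{2}}-(1+200r^{2})\frac{s_{1}s_{2}|Dh|}{r}+100h\\
&\geq s_{1}^{2}\left(\Delta h-\frac{4|Dh|^{2}}{5h}+100h\right)\\
&=s_{1}^{2}z^{8}\left(40-120z+100z^{2}\right)\geq0.
\end{split}
\end{equation*}
The restriction of $v$ to $\partial M$ vanishes near $\{r=0\}$. So we can choose $\varphi=Cr^{2}$ with $\varphi\geq v$ on $\partial M$. Let $u$ be a continuous viscosity solution of (\ref{homogeneous}), and let $\epsilon>0$.

The function $u-v+\epsilon\rho$ cannot attain its minimum in the interior. At such a point we could test $u$ from below with $v-\epsilon\rho$ if $v>0$, and with $-\epsilon\rho$ if $v=0$. Either test gives a contradiction. Hence $u\geq v$.

Next, let $\psi_{j}=\epsilon(4-|x|^{2})+jr^{2}$. Since $u$ is continuous, $jr^{2}\to0$ at the maximum points of $u-\psi_{j}$ as $j\to\infty$. For $W=\mathbb{H}\times\{0\}$, we have $\mathcal{L}_{W}\psi_{j}=-8\epsilon+800jr^{2}$. So for large $j$ the maximum points lie on $\partial M$, where $u\leq\psi_{j}$. It follows that $u(0,0)\leq4\epsilon$.

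Thus $u(0,0)=0$, while $u(0,y)\geq|y|^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} \textit{E. Bedford} and \textit{J. E. Forn\ae ss,} Counterexamples to regularity for the complex Monge--Amp\`ere equation, Invent. Math. \textbf{50} (1978/79), 129--134.

\bibitem{BT} \textit{E. Bedford} and \textit{B. A. Taylor,} The Dirichlet problem for a complex Monge--Amp\`ere equation, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{CKNS} \textit{L. Caffarelli, J. J. Kohn, L. Nirenberg} and \textit{J. Spruck,} The Dirichlet problem for nonlinear second-order elliptic equations. II, Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

\bibitem{CNS} \textit{L. Caffarelli, L. Nirenberg} and \textit{J. Spruck,} The Dirichlet problem for the degenerate Monge--Amp\`ere equation, Rev. Mat. Iberoamericana \textbf{2} (1986), 19--27.

\bibitem{Chu} \textit{J. Chu,} The parabolic Monge--Amp\`ere equation on compact almost Hermitian manifolds, J. Reine Angew. Math. \textbf{761} (2020), 1--24.

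\bibitem{CHZ} \textit{J. Chu, L. Huang} and \textit{J. Zhang,} Fully non-linear elliptic equations on compact almost Hermitian manifolds, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{CM} \textit{J. Chu} and \textit{N. McCleerey,} Fully non-linear degenerate elliptic equations in complex geometry, J. Funct. Anal. \textbf{281} (2021).

\bibitem{CTW17} \textit{J. Chu, V. Tosatti} and \textit{B. Weinkove,} On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics, Ann. PDE \textbf{3} (2017).

\bibitem{CTW} \textit{J. Chu, V. Tosatti} and \textit{B. Weinkove,} The Monge--Amp\`ere equation for non-integrable almost complex structures, J. Eur. Math. Soc. \textbf{21} (2019), 1949--1984.

\bibitem{Garding} \textit{L. G\aa rding,} An inequality for hyperbolic polynomials, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{Guan} \textit{B. Guan,} Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds, Duke Math. J. \textbf{163} (2014), 1491--1524.

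\bibitem{HL82} \textit{F. R. Harvey} and \textit{H. B. Lawson,} Calibrated geometries, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HL09} \textit{F. R. Harvey} and \textit{H. B. Lawson,} An introduction to potential theory in calibrated geometry, Amer. J. Math. \textbf{131} (2009), 893--944.

\bibitem{HL11} \textit{F. R. Harvey} and \textit{H. B. Lawson,} Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds, J. Differential Geom. \textbf{88} (2011), 395--482.

\bibitem{HL17} \textit{F. R. Harvey} and \textit{H. B. Lawson,} Lagrangian potential theory and a Lagrangian equation of Monge--Amp\`ere type, Surv. Differ. Geom. \textbf{22} (2017), 217--257.

\bibitem{ITW} \textit{N. Ivochkina, N. Trudinger} and \textit{X.-J. Wang,} The Dirichlet problem for degenerate Hessian equations, Comm. Partial Differential Equations \textbf{29} (2004), 219--235.

\bibitem{K89} \textit{N. V. Krylov,} Smoothness of the value function for a controlled diffusion process in a domain, Math. USSR-Izv. \textbf{34} (1990), 65--95.

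\bibitem{K94} \textit{N. V. Krylov,} Weak interior second order derivative estimates for degenerate nonlinear elliptic equations, Differential Integral Equations \textbf{7} (1994), 133--156.

\bibitem{K95} \textit{N. V. Krylov,} A theorem on degenerate elliptic Bellman equations in bounded domains, Differential Integral Equations \textbf{8} (1995), 961--980.

\bibitem{Plis} \textit{S. Pli\'s,} The Monge--Amp\`ere equation on almost complex manifolds, Math. Z. \textbf{276} (2014), 969--983.

\bibitem{Szekelyhidi} \textit{G. Sz\'ekelyhidi,} Fully non-linear elliptic equations on compact Hermitian manifolds, J. Differential Geom. \textbf{109} (2018), 337--378.

\bibitem{Zhou} \textit{W. Zhou,} Interior regularity of fully nonlinear degenerate elliptic equations I: Bellman equations with constant coefficients, SIAM J. Math. Anal. \textbf{47} (2015).

\end{thebibliography}
\end{document}
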